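\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Yk}{\mathfrak{Y}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\DM}{\mathcal{D}^{\mathrm{eff}}_{\mathrm{mot}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
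\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Sublevel sets in Berkovich spaces]{\'Etale homotopy types and motives
of sublevel sets in Berkovich spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\Mc(\As)$ be an affinoid space over a non-archimedean field of any
characteristic, and let $X_r$, for $r\in\R_+^n$, be the locus defined by
inequalities $|f_i|\le r_i|g_i|$. We cut $\R_+^n$ into finitely many cells, by
monomial inequalities with constants in $\sqrt{\rho(\As)}$, so that within a
cell the inclusions $X_r\subset X_s$ preserve \'etale torsors and \'etale
cohomology away from the residue characteristic. The restriction on the
coefficients is optimal. If the valuation is non-trivial, the inclusions also
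preserve the cohomology of every effective Berkovich motive. Poineau's theorem
on connected components is the case of one radius and degree zero.
\end{abstract}

\maketitle

This paper concerns the loci cut out in a non-archimedean analytic space by
inequalities $|f_i|\le r_i|g_i|$, and the way they change when the radii $r_i$
move. We work with V.~Berkovich's spaces \cite{Ber90,Ber93}. There, such a locus
is defined for all real radii. Even when it is not an analytic domain, it has an
\'etale site, namely that of the germ of the ambient space along it.

For one inequality on an affinoid space $\Mc(\As)$, J.~Poineau proved in
\cite[Th\'eor\`eme~1]{Poi14} that the set of connected components changes at only
finitely many radii, and that these lie in the divisible subgroup
$\sqrt{\rho(\As)}$ of $\R_+^*$ generated by the non-zero spectral radii. We
extend this theorem from one radius to any number of independent radii, and from
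connected components to the \'etale homotopy type away from the residue
characteristic and to the motive.

Throughout, $k$ is a complete non-archimedean field, possibly trivially valued,
and $p$ is the characteristic exponent of its residue field. An \emph{extension}
of $k$ is a complete valued extension. A \emph{$p'$-group} is a discrete group,
possibly infinite, whose finite subgroups have order prime to $p$. A
\emph{$p'$-local system} is an \'etale sheaf $P\times^GM$, where $P$ is a torsor
under a $p'$-group $G$ and $M$ is a $\Z[1/p][G]$-module. We call a morphism
$S'\to S$ a \emph{$p'$-equivalence} if it induces
\begin{itemize}
\item an equivalence $\Tors(S,G)\to\Tors(S',G)$ between the groupoids of \'etale
torsors, for every $p'$-group $G$;
\item isomorphisms $H^q(S,\Ls)\to H^q(S',\Ls)$, for all $q$ and every $p'$-local
system $\Ls$ on $S$.
\end{itemize}
For finite $G$ and $M$, these are the conditions by which Artin and Mazur
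recognize weak equivalences of homotopy types completed away from $p$
\cite[\S4]{AM}. A $p'$-equivalence is \emph{universal} if it remains one over
every extension of $k$.

For a subgroup $H$ of $\R_+^*$, an \emph{$H$-cell} is a subset of $\R_+^n$
obtained by prescribing the set $I$ of non-zero coordinates and imposing finitely
many conditions $r^a<c$ or $r^a\ge c$, with $a\in\Z^I$ and $c\in H$. We order
$\R_+^n$ coordinatewise.

\begin{thmintro}\label{thm:main}
Let $X=\Mc(\As)$ be a non-empty $k$-affinoid space, let $H=\sqrt{\rho(\As)}$ and
let $f_1,\dots,f_n,g_1,\dots,g_n\in\As$. For $r\in\R_+^n$, put
\[X_r=\{x\in X\mid |f_i(x)|\le r_i|g_i(x)|\text{ for all }i\}.\]
There is a finite partition of $\R_+^n$ into $H$-cells such that:
\begin{enumerate}[(i)]
\item if $r\le s$ lie in the same cell, the inclusion $X_r\to X_s$ is a universal
$p'$-equivalence;
\item any two points of a cell are joined by a finite sequence in that cell whose
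consecutive terms are comparable.
\end{enumerate}
For $n=1$, assertion (i) holds for a partition of the form
$[0,a_0),[a_0,a_1),\dots,[a_m,+\infty)$, with $a_0,\dots,a_m\in H$.
\end{thmintro}

Nothing is assumed about the characteristic of $k$, the singularities of $X$ or
the common zeros of $f_i$ and $g_i$. One partition serves for all coefficients
and all ground fields. In particular, the following are constant along a cell:
the connected components, geometric or not, their prime-to-$p$ fundamental
groups, the cohomology with coefficients in $\Z/m$ for all $m$ prime to $p$, and
the rational sheaf cohomology of the underlying topological space. When $p>1$,
the statement fails, already for discs, for every group that is not a $p'$-group
and for every constant abelian sheaf on which $p$ is not invertible
(Proposition~\ref{prop:sharp}).

The result extends to P.~Scholze's category $\DM$ of effective Berkovich motives
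with integral coefficients \cite{Sch}.

\begin{thmintro}\label{thm:mot}
Assume that the valuation of $k$ is non-trivial. The partitions in
Theorem~\ref{thm:main} can be chosen so that, in addition,
\[R\Gamma(X_{s,L},M)\longrightarrow R\Gamma(X_{r,L},M)\]
is an isomorphism for all $r\le s$ in the same part, every extension $L$ of $k$
and every $M\in\DM(L)$.
\end{thmintro}

Both theorems come from a fibration property of tropicalization maps. An
\emph{$H$-arrangement} is a finite set of pairs
$(a,c)\in(\Z^n\setminus\{0\})\times H$, called \emph{walls}. Its \emph{faces} are
the subsets of $(\R_+^*)^n$ on which each $r^a-c$ has a prescribed sign ($-$, $0$
or $+$). Convexity in $(\R_+^*)^n$ refers to logarithmic coordinates. A pair
$B\subset B'$ is \emph{adapted} to the arrangement if $B$ and $B'$ are non-empty
compact convex subsets of one face. Recall that an analytic space is $H$-strict
if it can be defined using only radii in $H$, and that $\Mc(\As)$ is $H$-strict
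when $\sqrt{\rho(\As)}\subset\sqrt H$ (see \cite[\S3]{Poi14} and
\cite[Chapter~3]{Duc18}).

\begin{thmintro}\label{thm:trop}
Let $H\ne\{1\}$ be a subgroup of $\R_+^*$ containing $|k^*|$. Let $Y\to X$ be a
morphism of compact $H$-strict $k$-analytic spaces, with image $S$, and let
$t\colon X\to(\PP^1)^n$ be a morphism. For $B\subset(\R_+^*)^n$, put
\[S[B]=\{x\in S\mid(|t_1(x)|,\dots,|t_n(x)|)\in B\}.\]
There is an $H$-arrangement such that $S[B]\to S[B']$ is a universal
$p'$-equivalence for every adapted pair $B\subset B'$.
\end{thmintro}

\medbreak

The one-parameter statement for connected components originates in the
ramification theory of A.~Abbes and T.~Saito \cite[Theorem~5.1]{AS}, and was
developed in \cite{Poi08,Poi14}. For algebraic data, E.~Hrushovski and F.~Loeser
control the homotopy type of the underlying topological spaces in families
\cite[Chapter~14]{HL}. That is a different invariant from ours. Of it,
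Theorem~\ref{thm:main} sees the components, the rational cohomology and the
coverings with torsion-free group, and we claim no more. The polyhedrality of the
image of a compact analytic space under tropicalization is due to Berkovich and
A.~Ducros (see \cite{Duc12}); Theorem~\ref{thm:trop} describes what lies above
that image.

In \'etale cohomology, the closest results are those of R.~Huber \cite{Hub98}. In
characteristic zero and for a fixed torsion sheaf, he proved a constructibility
theorem for direct images to a curve, and deduced that a closed subspace has the
cohomology of its small tubular neighborhoods; see \cite{Hub07} for compact
supports in any characteristic. K.~Ito \cite{Ito} chose these neighborhoods
independently of the coefficients when the data are algebraic. F.~Binda, H.~Kato
and A.~Vezzani \cite[\S4]{BKV} gave a motivic version under smoothness
assumptions. These statements on neighborhoods concern radii close to $0$.
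Finiteness of the tame fundamental group of a fixed space is studied in
\cite{AHLS}. For general analytic data and $n\ge2$, we have not found
Theorem~\ref{thm:main} in the literature even for connected components.

We do not algebraize the data. We cover the space by charts on which all the
functions have monomial absolute value, using the uniformization theorems of
O.~Gabber and M.~Temkin, and then descend. The idea of combining Gabber's theorem
with Deligne's cohomological descent on analytic spaces is Berkovich's
\cite{Ber15}, who used it to prove finiteness of cohomology. Here it is applied
to pairs $S[B]\subset S[B']$, for which the question on a chart becomes one of
convex geometry.

\medbreak

The paper is arranged as follows. Section~\ref{sec:germs} gathers the formal
properties of torsors and cohomology that we need. Section~\ref{sec:annuli}
treats polyannuli; the restriction on the coefficients enters only there.
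Monomial charts are constructed in Section~\ref{sec:charts}, and
Section~\ref{sec:variation} uses them to prove Theorem~\ref{thm:trop} for
strictly analytic spaces over an algebraically closed field. In
Section~\ref{sec:rational} we return to an arbitrary ground field and deduce
Theorem~\ref{thm:main}, by turning the radii into coordinates.
Section~\ref{sec:motives}, on which the others do not depend, deals with motives.

\section{Compact germs}\label{sec:germs}

Compact spaces are Hausdorff. A \emph{compact germ} over an extension $L$ of $k$
is a pair $(X,S)$, where $X$ is a compact $L$-analytic space and $S$ is a closed
subset. We usually denote it by $S$, and its topological space by $|S|$.
Morphisms are morphisms of the ambient spaces that respect the subsets. Products,
fibers and scalar extensions of germs are formed by taking inverse images in the
corresponding ambient spaces. The \'etale topos of a germ is defined in
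\cite[\S3.4]{Ber93}. It does not change if $X$ is replaced by an analytic domain,
a closed subspace or a fiber of a morphism that contains $S$
\cite[\S4.3]{Ber93}. A \emph{geometric point} of $X$ is a morphism
$\Mc(\Omega)\to X$, where $\Omega$ is an algebraically closed extension of $L$.

\begin{defi}
A \emph{theory} on $S$ is a functor $F$ on the germs over $S$ of one of the
following types:
\begin{enumerate}[(a)]
\item $F=\Tors(-,G)$, for a $p'$-group $G$;
\item $F=R\Gamma(-,\Ls)$, for a $p'$-local system $\Ls$ on $S$.
\end{enumerate}
\end{defi}

Thus $S'\to S$ is a $p'$-equivalence if and only if $F(S)\to F(S')$ is an
equivalence for every theory $F$ on $S$. In that case every theory on $S'$ comes
from $S$, since every torsor under a $p'$-group does. It follows that
$p'$-equivalences have the two-out-of-three property.

To treat both types together, we use the word \emph{sheaf}, for objects derived
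from $F$, to mean a stack in groupoids in case (a) and a complex of abelian
sheaves in non-negative degrees in case (b). Sections and direct images are
derived, and limits are homotopy limits. On compact topological spaces, such
sheaves satisfy proper base change, and their sections are compatible with
cofiltered limits of spaces; see \cite[\S7.3]{Lur} for the non-abelian setting.

\begin{lem}\label{lem:formal}
Let $F$ be a theory on a compact germ $(X,S)$ over $L$.
\begin{enumerate}[(i)]
\item There is a sheaf $F_S$ on $|S|$ whose sections along any closed subset $Z$
are $F(Z)$. In particular, $F$ turns finite disjoint unions into products, and
decreasing intersections of closed subsets into colimits.
\item Let $S'\to S\to V$ be morphisms over $L$, with $V$ a compact analytic
space. If $F(S_{\bar v})\to F(S'_{\bar v})$ is an equivalence for every geometric
point $\bar v$ of $V$, then so is $F(S)\to F(S')$.
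\item Suppose that $L$ is non-trivially valued and that $W\to X$ is a morphism of
compact strictly $L$-analytic spaces whose image contains $S$. Let $S^j$ be the
inverse image of $S$ in the $(j+1)$-fold fiber power of $W$ over $X$. Then $F(S)$
is the limit of the cosimplicial object $F(S^\bullet)$.
\item If $L$ is algebraically closed, $\dim X\le d$ and $F$ has values in
complexes, then $H^q(F(S))=0$ for $q>2d+1$.
\end{enumerate}
The same holds for the cohomology of an arbitrary abelian \'etale sheaf on $S$.
\end{lem}

\begin{proof}
Let $F_S$ be the direct image of $F$ from the \'etale site to $|S|$. Its stalk at
$x$ is the value of $F$ on the field $\Hs(x)$ \cite[Theorem~3.4.1 and
Proposition~4.2.4]{Ber93}. Its formation therefore commutes with restriction to
closed subsets, which gives (i). In (iv), the space $|S|$ has covering dimension
at most $d$, and the fields $\Hs(x)$ have cohomological dimension at most $d$
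\cite[\S1.2 and Theorem~2.5.1]{Ber93}, hence strict cohomological dimension at
most $d+1$. The Leray spectral sequence gives the bound.

Let $\psi\colon S\to V$ be a morphism, let $v\in V$, and let $\bar v$ be the
geometric point given by a completed algebraic closure $\Omega$ of $\Hs(v)$. We
claim that the direct image of $F$ on the \'etale site of $V$ has stalk
\begin{equation}\label{eq:stalk}
(\psi_*F)_{\bar v}=F(S_{\bar v}).
\end{equation}
For cohomology this is \cite[Theorem~5.3.1]{Ber93}. The following argument
applies to torsors as well. As $\psi$ is topologically proper, the stalk is
$\colim_EF(S_v\otimes E)$, where $E\subset\Omega$ runs over the finite separable
extensions of $\Hs(v)$. We have $|S_{\bar v}|=\lim_E|S_v\otimes E|$. The absolute
Galois group at a point of $S_{\bar v}$ is the limit of those at its images,
because completion and purely inseparable extension do not change the Galois
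group of a henselian valued field. Comparing stalks, we see that
$F_{S_{\bar v}}$ is the colimit of the inverse images of the $F_{S_v\otimes E}$.
Formula \eqref{eq:stalk} follows by compactness.

Equivalences are detected on stalks, so \eqref{eq:stalk} gives (ii). For (iii),
we compare the direct image of $F$ from $S$ to $X$ with the limit of its direct
images from the $S^j$. This limit commutes with stalks, since our sheaves are
stacks or lie in non-negative degrees. Outside $S$ all the stalks are trivial. At
$x\in S$, the fiber $W_{\bar x}$ is a non-empty strictly $\Omega$-analytic space,
so it has an $\Omega$-point. This point splits the \v Cech nerve of
$W_{\bar x}\to\Mc(\Omega)$, which $F$ therefore turns into a limit diagram. We
conclude by \eqref{eq:stalk}.
\end{proof}

\section{Polyannuli}\label{sec:annuli}

For a compact subset $B$ of $(\R_+^*)^n$, let $T_B$ be the compact germ in
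$(\PP^1)^n$ defined by $(|t_1|,\dots,|t_n|)\in B$. We write $T_r$ for
$T_{\{r\}}$. A \emph{closed annulus} is a germ $T_I$, where $I$ is a compact
interval, possibly a point. Its \emph{Kummer covers} are obtained by extracting a
root of the coordinate of order prime to $p$.

Over an algebraically closed field, a connected finite \'etale Galois cover of
degree prime to $p$ is trivial if the base is a closed disc, and is Kummer if the
base is a closed annulus \cite[Theorems~6.3.2 and~6.3.5]{Ber93}. (For the trivial
valuation, these are the classical statements on polynomials, power series and
their Laurent analogues.) We first pass to infinite groups.

\begin{lem}\label{lem:kummer}
Let $A$ be a closed annulus over an algebraically closed extension of $k$, and
let $P$ be a torsor on $A$ under a $p'$-group $G$. Then $P$ is a disjoint union
of copies of one Kummer cover.
\end{lem}

\begin{proof}
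Near any point $x$, the torsor $P$ is induced from a finite subgroup $G_0$, the
image of the Galois group of $\Hs(x)$. In other words, $P/G_0$ has a section near
$x$. Let $\Sigma$ be the closed set of points $x$ such that $P$ is non-trivial
over $\Hs(x)$. Outside $\Sigma$, the torsor is a topological covering.

Let $E\subset A$ be a closed disc or a closed subannulus, and let
$V=E\setminus(D_1\cup\dots\cup D_m)$, where the $D_i$ are disjoint open discs in
$E$ whose closures avoid $\Sigma$. Any section of $P/G_0$ on $V$ extends to $E$.
Indeed, the closure $\overline{D_i}$ is a contractible tree, so $P$ is trivial
along it, and it meets $V$ in its single boundary point.

Suppose that $\Sigma$ has a point outside the skeleton of $A$. Order the points
of the affine line by inclusion of discs. By compactness, there is then a point
$x\in\Sigma$ outside the skeleton with no point of $\Sigma$ strictly below it.
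This point has a basis of neighborhoods $V$ as above, with $E$ a closed disc and
the $\overline{D_i}$ strictly below $x$. For one of these, $P|_E$ is induced from
a finite group of order prime to $p$, hence is trivial. This contradicts
$x\in\Sigma$.

So $\Sigma$ lies in the skeleton. A point of the skeleton has a basis of
neighborhoods $V$ as above, with $E$ a closed subannulus and the $\overline{D_i}$
disjoint from the skeleton. We can therefore cut $A$ into finitely many
consecutive closed annuli on each of which $P$ is a disjoint union of Kummer
covers. Restriction to a subannulus is an equivalence on the category of such
disjoint unions. Gluing step by step, we find that $P$ is one on all of $A$. Its
components are isomorphic, since $G$ permutes them transitively.
\end{proof}

\begin{lem}\label{lem:annulus}
Over an algebraically closed extension of $k$, every inclusion $T_I\subset T_{I'}$
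of closed annuli is a $p'$-equivalence.
\end{lem}

\begin{proof}
For torsors, this follows from Lemma~\ref{lem:kummer}. That lemma also shows that
a $p'$-local system on $T_{I'}$ becomes constant on a Kummer cover. The
Hochschild--Serre spectral sequence thus reduces us to a constant
$\Z[1/p]$-module $M$.

For $M=\Z/m$, degrees $0$ and $1$ are settled by the case of torsors, and the
cohomology of a closed annulus vanishes in higher degrees (Kummer theory, see
\cite[\S6.1]{Ber93}). Filtered colimits give the case of torsion modules. If $M$
is a $\Q$-vector space, higher Galois cohomology vanishes, so we are computing
the cohomology of a contractible tree. In general, the kernel and cokernel of
$M\to M\otimes\Q$ are torsion $\Z[1/p]$-modules, and the result follows.
\end{proof}

\begin{prop}\label{prop:poly}
Let $(X,S)$ be a compact germ, and let $B\subset B'$ be non-empty compact convex
subsets of $(\R_+^*)^n$. Then $S\times T_B\to S\times T_{B'}$ is a
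$p'$-equivalence.
\end{prop}

\begin{proof}
We use induction on $n$. By two-out-of-three, we may assume that $B'$ is a cube
$I^n$. Let $\bar B$ be the projection of $B$ to the first $n-1$ coordinates, and
factor the map as
\[S\times T_B\to S\times T_{\bar B}\times T_I\to S\times T_{I^{n-1}}\times T_I.\]
Over a geometric point of $X\times(\PP^1)^{n-1}$, the first arrow is an inclusion
of closed annuli or a map between empty germs. It is a $p'$-equivalence by
Lemmas~\ref{lem:annulus} and~\ref{lem:formal}(ii). The second is one by the
induction hypothesis for $S\times T_I$.
\end{proof}

\begin{cor}\label{cor:cancel}
Let $u\colon S'\to S$ be a morphism of compact germs over the same field. If
$u\times T_r$ is a $p'$-equivalence for some $r\in(\R_+^*)^n$, then so is $u$.
\end{cor}

\begin{proof}
Let $B$ be a cube containing $r$ and $(1,\dots,1)$. By the proposition,
$u\times T_B$ is a $p'$-equivalence. As $T_B$ has a rational point, $F(u)$ is a
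retract of $F(u\times T_B)$ for every theory $F$ on $S$.
\end{proof}

Discs already show that no other constant coefficients can be allowed.

\begin{prop}\label{prop:sharp}
Suppose that $k$ is algebraically closed and non-trivially valued, and that
$p>1$. Let $\D(r)\subset\D(s)$ be the closed discs with center $0$ and radii
$r<s$. If $G$ has an element of order $p$, then
$\Tors(\D(s),G)\to\Tors(\D(r),G)$ is not an equivalence. If $p$ is not invertible
on an abelian group $M$, then $H^*(\D(s),M)\to H^*(\D(r),M)$ is not bijective.
\end{prop}

\begin{proof}
There is a connected $\Z/p$-torsor on $\D(s)$ that splits on $\D(r)$. In
characteristic $p$, take $y^p-y=t/a$ with $r<|a|<s$. In characteristic $0$, take
$y^p=1+t/a$ with $r<|p|^{p/(p-1)}|a|<s<|a|$. The induced $G$-torsor has a section
on $\D(r)$ and none on $\D(s)$. This proves the first assertion, and also the
second when $M$ has $p$-torsion. Otherwise $M/pM\ne0$, and we apply the five
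lemma to the cohomology sequences of $0\to M\xrightarrow{p}M\to M/pM\to0$.
\end{proof}

\section{Monomial charts}\label{sec:charts}

In this section and the next, $K$ is an algebraically closed, non-trivially
valued extension of $k$, and $\D$ is the closed unit disc. A \emph{semistable
chart} is an affine formal scheme $\Yk$ with an \'etale morphism
\[\Yk\to\Spf K^\circ\{y_0,\dots,y_d\}/(y_0\cdots y_e-\pi),
\qquad 0\le e\le d,\quad 0<|\pi|<1.\]
A formal scheme is strictly semistable if it has an open cover by such charts.

\begin{defi}
Let $X$ be a $K$-analytic space and let $t\colon X\to(\PP^1)^n$ be a morphism. A
\emph{monomial chart} is a morphism $W=\Yk_\eta\times\D^m\to X$, with $\Yk$ a
semistable chart, such that for each $i$ one of $t_i$ and $t_i^{-1}$ is an
analytic function on $W$ which either vanishes identically or has absolute value
\[c\,|y_0|^{a_0}\cdots|y_e|^{a_e}\,|z_1|^{b_1}\cdots|z_m|^{b_m},
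\qquad c\in|K^*|,\ a_j\in\Z,\ b_l\in\N.\]
Here $z_1,\dots,z_m$ are the coordinates of $\D^m$.
\end{defi}

We shall build such charts from three known results. The first is the weak local
uniformization theorem, combined with the standard form of a covering for the
topology of alterations.

\begin{thm}[O.~Gabber, {\cite[VII, Th\'eor\`eme~1.1, and II,
Th\'eor\`eme~3.2.1]{ILO}}]\label{thm:gabber}
Let $\mathcal X$ be an integral noetherian quasi-excellent scheme and let
$\mathcal Z\ne\mathcal X$ be a closed subset. There exist a morphism of finite
type $\mathcal V\to\mathcal X$, with $\mathcal V$ regular and the inverse image
of $\mathcal Z$ the support of a strict normal crossings divisor (possibly
empty), and a proper surjective morphism $\mathcal X'\to\mathcal X$ that factors
through $\mathcal V$ Zariski locally on $\mathcal X'$.
\end{thm}

\begin{thm}[M.~Temkin, \cite{Tem17}]\label{thm:temkin}
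Every compact quasi-smooth strictly $K$-analytic space has a quasi-\'etale
covering by the generic fiber of a quasi-compact strictly semistable formal
scheme.
\end{thm}

\begin{prop}[{\cite[Propositions~2.9 and~2.11]{Gub}; for (i), see also
\cite[Lemma~4.4]{Ber99}}]\label{prop:gubler}\
\begin{enumerate}[(i)]
\item An \'etale morphism of admissible formal $K^\circ$-schemes maps the formal
fiber of a closed point isomorphically onto the formal fiber of its image.
\item A strictly semistable formal scheme is covered by semistable charts $\Yk$
such that every unit on $\Yk_\eta$ is the product of an element of $K^*$, a unit
on $\Yk$ and a Laurent monomial in $y_0,\dots,y_e$.
\end{enumerate}
\end{prop}

Theorem~\ref{thm:temkin} does not involve a divisor. We separate the divisor from
the rest by R.~Kiehl's tubular neighborhoods \cite[Theorem~1.18]{Kie67}, for
which we include a proof valid in every characteristic.

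\begin{lem}\label{lem:tube}
Let $V$ be a quasi-smooth strictly $K$-affinoid space. Let
$z_1,\dots,z_m\in\Os(V)$ vanish at a point $x$ and have linearly independent
differentials there. Then $x$ has a neighborhood isomorphic to $Y\times\D^m$,
where $Y$ is quasi-smooth and strictly affinoid, and the $z_l$ are non-zero
constant multiples of the coordinates of $\D^m$.
\end{lem}

\begin{proof}
After shrinking $V$, choose functions $w_1,\dots,w_q$ such that the $dw_j$ and
$dz_l$ form a basis of $\Omega^1_V$. Put $Y=\{z=0\}$. The maps
$(w,z)\colon V\to\A^{q+m}$ and
$w\times\mathrm{id}\colon Y\times\D^m\to\A^{q+m}$ are quasi-\'etale
\cite[\S5.4]{Duc18}. Their fiber product $V'$ is affinoid, and $Y$ embeds in it by
$y\mapsto(y,(y,0))$.

The two projections of $V'$ are quasi-\'etale and restrict to closed immersions
on $Y$. They therefore have no boundary at the points of $Y$
\cite[Proposition~2.5.8 and Corollary~2.5.13]{Ber90}, and induce isomorphisms on
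the completed residue fields there. Hence they are \'etale at these points
\cite[\S5.4]{Duc18}, and in fact local isomorphisms
\cite[Theorem~3.4.1]{Ber93}. Being injective on the compact set $Y$, they are
open immersions on a neighborhood of $Y$. We obtain an isomorphism, compatible
with $z$, between neighborhoods of $Y$ in $V$ and in $Y\times\D^m$. By
compactness, both neighborhoods contain the locus
$\max_l|z_l|\le|\varepsilon|$ for some $\varepsilon\in K^*$ with
$|\varepsilon|\le1$. This locus is the required neighborhood.
\end{proof}

\begin{prop}\label{prop:charts}
Let $X$ be a compact strictly $K$-analytic space and let $t\colon X\to(\PP^1)^n$
be a morphism. Then $X$ is covered by the images of finitely many monomial
charts.
\end{prop}

\begin{proof}
Cover $X$ by finitely many strictly affinoid domains on which each $t_i$
satisfies $|t_i|\le1$ or $|t_i|\ge1$. Inverting some $t_i$ and passing to reduced
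irreducible components, we may assume that $X=\Mc(\As)$, with $\As$ a domain and
$t_i\in\As$. Discard the $t_i$ that are zero. The ring $\As$ is excellent
\cite{Kie69}, so Theorem~\ref{thm:gabber} applies to $\Spec\As$ and the zero
locus of $\prod t_i$. We analytify the resulting schemes over $X$
\cite[\S2.6]{Ber93}.

Let $x\in\mathcal V^\an$, and let $z_1,\dots,z_m$ be local equations for the
components of the divisor through its image in $\mathcal V$. On a Zariski
neighborhood of that image, each $t_i$ is a unit times a monomial in the $z_l$,
and the $z_l$ are part of a regular system of parameters at each of their common
zeros. The rigid points of $\mathcal V^\an$ have residue field $K$, and have the
same completed local rings as their images in $\mathcal V$. Hence
$\mathcal V^\an$ is quasi-smooth and the $dz_l$ are independent along $\{z=0\}$:
both conditions are Zariski open and hold at rigid points. Lemma~\ref{lem:tube}
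gives a neighborhood $Y\times\D^m$ of $x$. A unit on $Y\times\D^m$ has the same
absolute value as its constant term, which is a unit on $Y$. So on this
neighborhood $|t_i|=|u_i|\,|z^{b_i}|$, with $u_i\in\Os(Y)^*$ and $b_i\in\N^m$.

The space $(\mathcal X')^\an$ is compact, surjects onto $X$ and maps locally to
$\mathcal V^\an$. Thus finitely many of the neighborhoods $Y\times\D^m$ have
images covering $X$. It remains to apply Theorem~\ref{thm:temkin} to each $Y$,
and Proposition~\ref{prop:gubler}(ii) to the units $u_i$.
\end{proof}

\section{Variation along a face}\label{sec:variation}

We start with a topological lemma. The \emph{support} of a point of $\R_+^N$ is
the set of indices of its non-zero coordinates.

\begin{lem}\label{lem:convex}
Let $P\subset P'$ be compact subsets of $\R_+^N$, convex in the ordinary sense,
such that every support occurring in $P'$ occurs in $P$. Let $\Gs$ be a sheaf on
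$P'$. Suppose that $\Gs(\Lambda)\to\Gs_x$ is an equivalence for every closed
segment $\Lambda\subset P'$ of constant support and every $x\in\Lambda$. Then
$\Gs(P')\to\Gs(P)$ is an equivalence.
\end{lem}

\begin{proof}
For each support $J$ that occurs, choose $b_J\in P$ with support $J$. For
$x\in P'$, put $x^J=\prod_{j\in J}x_j$ and
\[\kappa(x)=\frac{\sum_Jx^Jb_J}{\sum_Jx^J},\qquad
h(x,\theta)=(1-\theta)x+\theta\kappa(x)\quad(0\le\theta\le1).\]
We have $x^J>0$ exactly when $J$ is contained in the support of $x$, and this
support is one of the sets $J$. So $\kappa\colon P'\to P$ is well defined,
continuous and preserves supports.

Let $Z$ be $P$ or $P'$. Then $h$ maps $Z\times[0,1]$ to $Z$. Each path
$h(x,\cdot)$ is constant or is a homeomorphism onto a segment of constant
support. Hence the sections of $h^*\Gs$ on $\{x\}\times[0,1]$ map by an
equivalence to every stalk. By proper base change for $Z\times[0,1]\to Z$,
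restriction of sections of $h^*\Gs$ from $Z\times[0,1]$ to $Z\times\{\theta\}$ is
an equivalence. Taking $\theta=0$ shows that
$h^*\colon\Gs(Z)\to(h^*\Gs)(Z\times[0,1])$ is an equivalence. Taking $\theta=1$
then shows that $\kappa^*\colon\Gs(Z)\to(\kappa^*\Gs)(Z)$ is one. In the sequence
\[\Gs(P')\to\Gs(P)\xrightarrow{\kappa^*}(\kappa^*\Gs)(P')\to(\kappa^*\Gs)(P),\]
both composites of two consecutive arrows are thus equivalences, and so are all
three arrows.
\end{proof}

\begin{prop}\label{prop:local}
Let $W$ be a monomial chart. There is a $|K^*|$-arrangement such that
$W[B]_L\to W[B']_L$ is a $p'$-equivalence for every adapted pair $B\subset B'$
and every extension $L$ of $K$.
\end{prop}

\begin{proof}
If some $t_i$ is identically $0$ or $\infty$, all the $W[B]$ are empty; we
exclude this case. Absorb into $\Yk$ the disc factors whose coordinate occurs in
no $|t_i|$. The locus where all the $t_i$ are finite and non-zero is then
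$W^\circ=\{z_1\cdots z_m\ne0\}$. The functions
$-\log|y_0|,\dots,-\log|y_e|$ and $-\log|z_l|$ define a map
\[\trop\colon W^\circ\to
Q=\Bigl\{(v,w)\in\R_+^{e+1}\times\R_+^m\Bigm|\sum v_j=-\log|\pi|\Bigr\}.\]
We have $-\log|t|=\lambda\circ\trop$, where $\lambda\colon Q\to\R^n$ is affine,
with integer slopes and constants in $\log|K^*|$. The map $\lambda$ is proper:
$v$ ranges over a simplex, each $w_l$ occurs in some coordinate of $\lambda$, and
in a given coordinate the coefficients of the $w_l$ have the same sign.

Partition $Q$ into the sets $\sigma$ on which the support is constant. By
elimination of variables, each $\lambda(\sigma)$ is defined by finitely many
affine equations and inequalities with integer slopes and constants in
$\log|K^*|$. Take all the corresponding walls. If $B\subset B'$ is adapted, the
compact convex sets $P=\lambda^{-1}(-\log B)$ and $P'=\lambda^{-1}(-\log B')$
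meet the same sets $\sigma$.

Extend scalars to $L$, and let $F$ be a theory on $W[B']=\trop^{-1}(P')$. Let
$\Gs$ be the direct image on $P'$ of the sheaf in Lemma~\ref{lem:formal}(i). By
proper base change, $\Gs(Z)=F(\trop^{-1}(Z))$ for closed $Z\subset P'$. In view
of Lemma~\ref{lem:convex}, it suffices to show that
\begin{equation}\label{eq:segment}
\trop^{-1}(x)\to\trop^{-1}(\Lambda)
\end{equation}
is a $p'$-equivalence when $\Lambda$ is a closed segment in some $\sigma$ and
$x\in\Lambda$.

Let $J\subset\{0,\dots,e\}$ and $J'\subset\{1,\dots,m\}$ make up the support of
$\sigma$. The set $J$ is non-empty, since $|\pi|<1$. Map $W$ to a polydisc by the
coordinates $y_j$ ($0\le j\le d$, $j\notin J$) and $z_l$ ($l\notin J'$). Consider
a geometric point, with field $\Omega$, over which $\trop^{-1}(\Lambda)$ has a
non-empty fiber. There $|y_j|=1$ for $j\le e$, $j\notin J$, and $|z_l|=1$ for
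$l\notin J'$. The fiber of $W$ is therefore $\Yk'_\eta\times\D^{J'}$, with $\Yk'$
\'etale over
\[\Spf\Omega^\circ\{y_j\mid j\in J\}\Big/\Bigl(\prod_{j\in J}y_j-\pi'\Bigr),
\qquad|\pi'|=|\pi|.\]
The points of $\Yk'_\eta$ where $|y_j|<1$ for all $j\in J$ are those that reduce
to one of the finitely many points above the origin. By
Proposition~\ref{prop:gubler}(i) over $\Omega$, the part of the fiber lying over
$\sigma$ is a finite disjoint union of copies of the space
\[\prod_{j\in J}y_j=\pi',\qquad|y_j|<1\ (j\in J),\qquad0<|z_l|<1\ (l\in J').\]
After eliminating one $y_j$, the fiber of \eqref{eq:segment} becomes a finite
disjoint union of inclusions $T_r\subset T_C$, where $C$ is a logarithmic segment
containing $r$. We conclude by Proposition~\ref{prop:poly} and
Lemma~\ref{lem:formal}(ii).
\end{proof}

\begin{prop}\label{prop:strict}
Let $Y\to X$ be a morphism of compact strictly $K$-analytic spaces, with image
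$S$, and let $t\colon X\to(\PP^1)^n$ be a morphism. There is a
$|K^*|$-arrangement such that $S[B]_L\to S[B']_L$ is a $p'$-equivalence for every
adapted pair $B\subset B'$ and every extension $L$ of $K$.
\end{prop}

\begin{proof}
Say that a map of complexes in non-negative degrees has \emph{level} $N$ if its
homotopy fiber has no cohomology in degrees $<N$. Say that a functor between
groupoids has level $1$ if it is faithful, level $2$ if it is fully faithful, and
level $N\ge3$ if it is an equivalence. Every map has level $0$.

Let $u^\bullet$ be a map of cosimplicial objects. If $u^0$ is an equivalence and
$u^j$ has level $N$ for $1\le j\le N+2$, then $\lim u^\bullet$ has level $N+1$.
For complexes, this is because the terms
$E_1^{j,q}=H^q(\operatorname{fib}u^j)$ of the descent spectral sequence vanish
for $j+q\le N$. For groupoids, the limit is the groupoid of descent data. The
functor is faithful because $u^0$ is. It is full if $u^1$ is faithful, since
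compatibility with the gluing isomorphisms is an equality in degree $1$. It is
essentially surjective if $u^1$ is fully faithful and $u^2$ is faithful, since
the gluing isomorphism then lifts and satisfies the cocycle condition.

We now prove the following statement by induction on $N$, for all data
$(Y\to X,t)$ at once: there is a $|K^*|$-arrangement such that
\begin{equation}\label{eq:res}
F(S[B']_L)\to F(S[B]_L)
\end{equation}
has level $N$ for every adapted pair, every $L$ and every theory $F$ on
$S[B']_L$.

For $N=0$ there is nothing to prove. Assume the statement for $N$. By
Proposition~\ref{prop:charts}, a finite disjoint union $W$ of monomial charts
surjects onto $Y$. Its image in $X$ is $S$, and the image of $W_L$ is $S_L$. The
$(j+1)$-fold fiber powers $W^j$ of $W$ over $X$ are compact and strictly
$K$-analytic. (Strictly analytic spaces form a full subcategory of analytic
spaces by \cite{Tem04}.) Take the union of the arrangements given by
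Proposition~\ref{prop:local} for the charts in $W^0$, and by the induction
hypothesis for the identity maps of $W^1,\dots,W^{N+2}$. By
Lemma~\ref{lem:formal}(iii), the map \eqref{eq:res} is the limit of the maps
$F(W^j[B']_L)\to F(W^j[B]_L)$. It therefore has level $N+1$.

Finally, take $N=2\dim X+3$. If $L$ is algebraically closed, \eqref{eq:res} is
then an equivalence: for groupoids because $N\ge3$, and for complexes because, by
Lemma~\ref{lem:formal}(iv), its fiber has no cohomology in degrees $\ge N$. The
case of any $L$ follows from Lemma~\ref{lem:formal}(ii) with $V=\Mc(L)$.
\end{proof}

\section{Rationality of the walls}\label{sec:rational}

We return to the field $k$. To keep the constants in $H$, we apply
Proposition~\ref{prop:strict} over a field whose value group lies in $\sqrt H$.

\begin{proof}[Proof of Theorem~\ref{thm:trop}]
Only finitely many radii are needed to define $X$ and $Y$. So there is a finite
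family $\gamma$ of elements of $H$, linearly independent in
$\R_+^*/\sqrt{|k^*|}$, with the following property: $T_\gamma$ is the spectrum of
a non-trivially valued field $k_\gamma$ over which $X$ and $Y$ become strictly
analytic. Let $K$ be a completed algebraic closure of $k_\gamma$. Then
$|K^*|\subset\sqrt H$. Take the arrangement given by
Proposition~\ref{prop:strict} over $K$. Replacing each wall $(a,c)$ by
$(ma,c^m)$ for a suitable $m\ge1$, we may assume that it is an $H$-arrangement.

Let $B\subset B'$ be adapted, let $L$ be an extension of $k$, and consider
\[S[B]_L\times T_\gamma\to S[B']_L\times T_\gamma\]
over $T_{\gamma,L}$. The field $\Omega$ of a geometric point of $T_{\gamma,L}$
contains $k_\gamma$, so it receives an isometric $k$-embedding of $K$. The
corresponding fiber $S[B]_\Omega\to S[B']_\Omega$ is thus a $p'$-equivalence. We
conclude by Lemma~\ref{lem:formal}(ii) and Corollary~\ref{cor:cancel}.
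\end{proof}

Allowing images in Theorem~\ref{thm:trop} lets us treat the common zeros of $f_i$
and $g_i$ together with all other points.

\begin{prop}\label{prop:sublevel}
Let $H$ and $S\subset X$ be as in Theorem~\ref{thm:trop}, and let
$f_i,g_i\in\Os(X)$. Put $S_r=\{x\in S\mid|f_i(x)|\le r_i|g_i(x)|\text{ for all
}i\}$. There is an $H$-arrangement such that $S_r\to S_s$ is a universal
$p'$-equivalence whenever $r\le s$ lie in the same face.

This also holds for $H=\{1\}$ if $S=X=\Mc(\As)$ and the norms of $k$ and $\As$
are trivial.
\end{prop}

\begin{proof}
Write $t_i=t_i'/t_i''$ in homogeneous coordinates on $(\PP^1)^n$, and let
$u_1,\dots,u_n$ be the coordinates of $\D^n$. The equations
$t_i''f_i=u_it_i'g_i$ define a compact $H$-strict subspace of
$Y\times(\PP^1)^n\times\D^n$. Let $Z$ be its image in $X\times(\PP^1)^n$. A point
where the $t_i$ are finite and non-zero belongs to $Z$ if and only if it lies
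over $S$ and satisfies $|f_i|\le|t_ig_i|$ for all $i$. Thus
$Z[\{r\}]=S_r\times T_r$.

Take the arrangement given by Theorem~\ref{thm:trop} for $Z$ and $t$. Let
$r\le s$ lie in one face, let $B$ be the logarithmic segment between them, and
extend scalars to any $L$. Every point of $B$ is $\le s$, so we have inclusions
\[S_s\times T_s\to Z[B]\to S_s\times T_B.\]
The first is a $p'$-equivalence by the choice of the arrangement, and the
composite is one by Proposition~\ref{prop:poly}. Hence so is the second.
Composing it with the $p'$-equivalence $S_r\times T_r\to Z[B]$, we find that the
composite
\[S_r\times T_r\to S_s\times T_r\to S_s\times T_B\]
is a $p'$-equivalence. Its second arrow is one, hence so is its first, and
Corollary~\ref{cor:cancel} applies.

If the norms are trivial, apply this result to the group $2^{\Z}$, obtaining
walls $(a_j,c_j)$. We claim that the walls $(a_j,1)$ suffice. If $r\le s$ lie in
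one face of the latter arrangement, then $r^\mu$ and $s^\mu$ lie in one face of
the former for all large real $\mu$. Let $L^\mu$ be the field $L$ with its
absolute value raised to the power $\mu$. It is again an extension of $k$.
Raising all seminorms to the power $\mu$ identifies the inclusion
$X_{r,L}\subset X_{s,L}$, together with its \'etale sites, with
$X_{r^\mu,L^\mu}\subset X_{s^\mu,L^\mu}$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\As$ is reduced and carries its spectral norm
\cite[Proposition~2.1.4]{Ber90}. If $H=\{1\}$, the norms of $k$, of $\As$ and of
its quotients are then trivial. We treat separately each set $I$ of non-zero
coordinates. Replacing $X$ by the closed subspace where $f_i=0$ for $i\notin I$,
we are reduced to partitioning $(\R_+^*)^n$.

Take the arrangement of Proposition~\ref{prop:sublevel}. Choose
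$v\in(1,+\infty)^n$ with $v^a\ne1$ for every wall $(a,c)$. Replacing $(a,c)$ by
$(-a,c^{-1})$ if necessary, we may assume that $v^a>1$. As cells, take the
non-empty sets obtained by prescribing, for each wall, either $r^a<c$ or
$r^a\ge c$. To a cell $C$ corresponds the open face $C^\circ\subset C$ defined by
the strict inequalities. For $r\in C$, we have $rv^\varepsilon\in C^\circ$ for
all small $\varepsilon>0$.

The germ $X_r$ is the intersection of the $X_{rv^\varepsilon}$, and for small
$\varepsilon$ the inclusions between the latter are universal $p'$-equivalences.
By Lemma~\ref{lem:formal}(i), so is $X_r\to X_{rv^\varepsilon}$. If $r\le s$ lie
in $C$, the same holds for $X_s\to X_{sv^\varepsilon}$ and for
$X_{rv^\varepsilon}\to X_{sv^\varepsilon}$. Two-out-of-three gives (i). Every
point of $C$ is below a point of the connected open set $C^\circ$, and every
point of $C^\circ$ has a neighborhood with an upper bound in $C^\circ$. This
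gives (ii).

For $n=1$, the cells are $\{0\},(0,a_0),[a_0,a_1),\dots,[a_m,+\infty)$. The $a_j$
lie in $H$, since this group is divisible. As $X_0=\bigcap_{r>0}X_r$,
Lemma~\ref{lem:formal}(i) allows us to merge the first two cells.
\end{proof}

\begin{rem}
The same proof gives Theorem~\ref{thm:main} for the sets $S_r$ of
Proposition~\ref{prop:sublevel}. In particular it holds for every compact
$H$-strict space, with $H\ne\{1\}$.
\end{rem}

\begin{rem}
An isomorphism on $H^0(-,\Q)$ gives a bijection on open and closed subsets, hence
on connected components of compact spaces. When the $X_r$ are affinoid domains,
their irreducible components, geometric or not, are handled as in \cite{Poi14}:
one applies the theorem to the normalization of $X$, or to that of its extension
to a completed algebraic closure of $k$.
\end{rem}

A sheaf with wild monodromy, or one that is not locally constant, can be included
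at the price of refining the partition.

\begin{cor}
In the situation of Theorem~\ref{thm:main}, let $\Fs$ be a constructible sheaf of
$\Z/m$-modules on $\Spec\As$, with $m$ prime to $p$. There is a finite partition
of $\R_+^n$ into $H$-cells such that
$H^q(X_{s,L},\Fs^\an)\to H^q(X_{r,L},\Fs^\an)$ is bijective for all $q$, every
extension $L$ and all $r\le s$ in the same cell.
\end{cor}

\begin{proof}
By \cite[IX, Proposition~2.14]{SGA4}, there is a resolution
$\Fs\to\Fs^0\to\Fs^1\to\cdots$ by finite sums of direct images of finite constant
$\Z/m$-modules under finite morphisms $\Spec\As'\to\Spec\As$. Each $\As'$ is
affinoid, and $\sqrt{\rho(\As')}\subset H$ by \cite[Proposition~3.1]{Tem04}. Put
$d=\dim X$. Take a common refinement of the partitions given by
Theorem~\ref{thm:main} for the algebras $\As'$ occurring in degrees at most
$2d+2$. Finite direct images are exact and commute with analytification and base
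change. So the cohomology of the pair $(X_{s,L},X_{r,L})$ with coefficients in
$\Fs^\an$ vanishes in degrees at most $2d+2$. If $L$ is algebraically closed, it
vanishes in higher degrees by Lemma~\ref{lem:formal}(iv). The general case
follows from Lemma~\ref{lem:formal}(ii).
\end{proof}

\section{Variation of the motive}\label{sec:motives}

In this last section, $k$ is non-trivially valued. Let $L$ be an extension of
$k$. In the arc-topology of \cite{Sch}, a finite family of maps of Banach
$L$-algebras is a cover if it is jointly surjective on Berkovich spectra. A
compact analytic space defines an arc-sheaf, by gluing its affinoid domains, and
this construction respects fiber products. A closed subset defines the subsheaf
of maps whose image it contains. The sheaves so attached to compact germs are
quasi-compact and quasi-separated.

The category $\DM(L)$ consists of the complexes of arc-sheaves that are
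\emph{finitary} and \emph{ball-invariant}. The first condition means that they
commute with filtered colimits of strictly totally disconnected Banach rings. The
second means that their values are unchanged by multiplication with $\D$. We use
the following facts from \cite[\S\S3--5]{Sch}.
\begin{enumerate}[(M1)]
\item Strictly totally disconnected rings form a basis of the topology, and
closed subsets of their spectra are again represented by such rings. Finitary
complexes are stable under colimits and truncations, and are the limits of their
Postnikov towers. On them, the evaluations at algebraically closed extensions of
$L$ are exact and jointly conservative.
\item The cohomology of a finitary abelian sheaf $M$ commutes with filtered
colimits of Banach $L$-algebras. Its derived direct images under quasi-compact
quasi-separated maps are finitary. Its cohomology on a field $E$ is the Galois
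cohomology of the discrete module $M(\widehat{E^a})$.
\item Ball-invariance of a finitary complex can be tested over algebraically
closed fields \cite[Corollary~5.4]{Sch}. If $L$ is algebraically closed, $p$ is
invertible in $\DM(L)$, and for a prime $\ell\ne p$ the effective motives with
$\Z/\ell$-coefficients are exactly the constant complexes
\cite[Proposition~1.5]{Sch}.
\end{enumerate}

A \emph{theory of type} (c) on a germ over $L$ is a functor $R\Gamma(-,M)$, where
$M\in\DM(L)$ is concentrated in degree $0$.

\begin{lem}\label{lem:typec}
Lemma~\ref{lem:formal} holds for the cohomology of any finitary abelian sheaf
$M$. If $M$ is a sheaf of $\Q$-vector spaces, the bound $2d+1$ in (iv) can be
replaced by $d$. A theory of type \textup{(c)} turns the inclusions of
Lemma~\ref{lem:annulus} into equivalences.
\end{lem}

\begin{proof}
Compute with a strictly totally disconnected hypercover of the ambient space. By
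(M1), the functor $Z\mapsto R\Gamma(Z,M)$ on closed subsets satisfies
Mayer--Vietoris and turns filtered intersections into colimits. It is therefore
given by a sheaf on $|S|$ \cite[Theorem~7.3.4.9]{Lur}, which is (i). By (M2), the
stalks of this sheaf are Galois cohomology complexes. This gives (iv) as before,
and the better bound for $\Q$-vector spaces. In (ii), the two direct images on
$V$ are finitary, and their values at $\bar v$ are the cohomology complexes of
the fibers, so (M1) applies. Assertion (iii) is descent for the arc-cover
$S^0\to S$.

Suppose that $M$ is ball-invariant, and work over an algebraically closed field
$\Omega$. A closed disc of any positive radius becomes a unit disc after an
extension of $\Omega$. By arc-descent, its cohomology is $M(\Omega)$. For
$a\le b$, the discs $\{|t|\le b\}$ and $\{|t|\ge a\}$ cover $\PP^1$ and meet in
$T_{[a,b]}$. Comparing the Mayer--Vietoris triangles for two nested intervals
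proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mot}]
Add the theories of type (c) to the definition of a $p'$-equivalence. The
two-out-of-three property persists, as such a theory is defined on all germs over
its ground field. Apart from this property, the proofs of
Proposition~\ref{prop:poly}, Corollary~\ref{cor:cancel} and
Theorems~\ref{thm:trop} and~\ref{thm:main} use theories only through
Lemmas~\ref{lem:formal} and~\ref{lem:annulus}; the case $H=\{1\}$ does not arise
here. By Lemma~\ref{lem:typec}, we obtain a partition for which the assertion
holds whenever $M$ is concentrated in degree $0$. We show that it works for every
$M$. Fix $r\le s$ in one part, and let $C(M)$ be the fiber of
$R\Gamma(X_{s,L},M)\to R\Gamma(X_{r,L},M)$.

Assume first that $L$ is algebraically closed. By the dimension bound of
Lemma~\ref{lem:typec}, the hypercohomology spectral sequence of a finitary
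complex on a compact germ converges, and cohomology commutes with $-\otimes\Q$.
In particular $M\otimes\Q\in\DM(L)$ and $C(M)\otimes\Q=C(M\otimes\Q)$. Also
$C(M)/\ell=C(M/\ell)$ for every prime $\ell$, the quotients being derived. A
complex of abelian groups vanishes if its rationalization and all these quotients
do. So we may assume that $M$ has coefficients in $\Q$ or in $\Z/\ell$. By the
spectral sequence, it then suffices to show that the cohomology sheaves $M^q$ of
$M$ are ball-invariant.

For $\Z/\ell$-coefficients, this follows from (M3). For rational coefficients,
let $\Omega$ be an algebraically closed extension of $L$. The disc $\D_\Omega$
has cohomological dimension at most $1$ for finitary sheaves of $\Q$-vector
spaces, so there are exact sequences
\[0\to H^1(\D_\Omega,M^{q-1})\to H^q(\D_\Omega,M)\to H^0(\D_\Omega,M^q)\to0.\]
Since $M$ is ball-invariant, the middle term is $M^q(\Omega)$. Evaluation at the
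origin shows that it injects into the right-hand term. Hence, for all $q$, we
have $H^1(\D_\Omega,M^q)=0$ and $H^0(\D_\Omega,M^q)=M^q(\Omega)$. By (M3), the
$M^q$ are ball-invariant.

For general $L$, let $\Gamma$ be its absolute Galois group and
$\Omega=\widehat{L^a}$. By arc-descent, $C(M)$ is the limit of the analogous
complexes for the pairs
$(X_{s,\Omega}\times\Gamma^j,X_{r,\Omega}\times\Gamma^j)$. By (M2) and the
dimension bound, each of these is a filtered colimit of finite products of copies
of the complex for $(X_{s,\Omega},X_{r,\Omega})$. We have just shown that this
complex vanishes.
\end{proof}

\begin{rem}
The same argument applies to the inclusions $S[B]\subset S[B']$ of
Theorem~\ref{thm:trop} and $S_r\subset S_s$ of Proposition~\ref{prop:sublevel}.
\end{rem}

\begin{thebibliography}{AHLS26}

\bibitem[AS02]{AS} A.~Abbes and T.~Saito, \emph{Ramification of local fields with
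imperfect residue fields}, Amer. J. Math. \textbf{124} (2002), 879--920.

\bibitem[AHLS26]{AHLS} P.~Achinger, K.~H\"ubner, M.~Lara and J.~Stix, \emph{Tame
fundamental groups of rigid spaces}, arXiv:2608.12601.

\bibitem[AM69]{AM} M.~Artin and B.~Mazur, \emph{Etale homotopy}, Lecture Notes in
Math. 100, Springer, 1969.

\bibitem[Ber90]{Ber90} V.~G. Berkovich, \emph{Spectral theory and analytic
geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math.
Soc., 1990.

\bibitem[Ber93]{Ber93} V.~G. Berkovich, \emph{\'Etale cohomology for
non-Archimedean analytic spaces}, Publ. Math. IH\'ES \textbf{78} (1993), 5--161.

\bibitem[Ber99]{Ber99} V.~G. Berkovich, \emph{Smooth $p$-adic analytic spaces are
locally contractible}, Invent. Math. \textbf{137} (1999), 1--84.

\bibitem[Ber15]{Ber15} V.~G. Berkovich, \emph{Finiteness theorems for vanishing
cycles of formal schemes}, Israel J. Math. \textbf{210} (2015), 147--191.

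\bibitem[BKV22]{BKV} F.~Binda, H.~Kato and A.~Vezzani, \emph{On the $p$-adic
weight-monodromy conjecture for complete intersections in toric varieties},
arXiv:2207.00369.

\bibitem[Duc12]{Duc12} A.~Ducros, \emph{Espaces de Berkovich, polytopes,
squelettes et mod\`eles}, Confluentes Math. \textbf{4} (2012), no.~4.

\bibitem[Duc18]{Duc18} A.~Ducros, \emph{Families of Berkovich spaces},
Ast\'erisque \textbf{400} (2018).

\bibitem[Gub07]{Gub} W.~Gubler, \emph{Tropical varieties for non-archimedean
analytic spaces}, Invent. Math. \textbf{169} (2007), 321--376.

\bibitem[HL16]{HL} E.~Hrushovski and F.~Loeser, \emph{Non-archimedean tame
topology and stably dominated types}, Ann. of Math. Stud. 192, Princeton Univ.
Press, 2016.

\bibitem[Hub98]{Hub98} R.~Huber, \emph{A finiteness result for direct image
sheaves on the \'etale site of rigid analytic varieties}, J. Algebraic Geom.
\textbf{7} (1998), 359--403.

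\bibitem[Hub07]{Hub07} R.~Huber, \emph{A finiteness result for the compactly
supported cohomology of rigid analytic varieties, II}, Ann. Inst. Fourier
\textbf{57} (2007), 973--1017.

\bibitem[ILO14]{ILO} L.~Illusie, Y.~Laszlo and F.~Orgogozo (eds.), \emph{Travaux
de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas
quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).

\bibitem[Ito20]{Ito} K.~Ito, \emph{Uniform local constancy of \'etale cohomology
of rigid analytic varieties}, arXiv:2008.07794.

\bibitem[Kie67]{Kie67} R.~Kiehl, \emph{Die de Rham Kohomologie algebraischer
Mannigfaltigkeiten \"uber einem bewerteten K\"orper}, Publ. Math. IH\'ES
\textbf{33} (1967), 5--20.

\bibitem[Kie69]{Kie69} R.~Kiehl, \emph{Ausgezeichnete Ringe in der
nichtarchimedischen analytischen Geometrie}, J. reine angew. Math. \textbf{234}
(1969), 89--98.

\bibitem[Lur09]{Lur} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud.
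170, Princeton Univ. Press, 2009.

\bibitem[Poi08]{Poi08} J.~Poineau, \emph{Un r\'esultat de connexit\'e pour les
vari\'et\'es analytiques $p$-adiques: privil\`ege et noeth\'erianit\'e}, Compos.
Math. \textbf{144} (2008), 107--133.

\bibitem[Poi14]{Poi14} J.~Poineau, \emph{Sur les composantes connexes d'une
famille d'espaces analytiques $p$-adiques}, arXiv:1401.2311.

\bibitem[Sch24]{Sch} P.~Scholze, \emph{Berkovich motives}, arXiv:2412.03382.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L. Verdier, \emph{Th\'eorie
des topos et cohomologie \'etale des sch\'emas}, tome~3, Lecture Notes in Math.
305, Springer, 1973.

\bibitem[Tem04]{Tem04} M.~Temkin, \emph{On local properties of non-Archimedean
analytic spaces. II}, Israel J. Math. \textbf{140} (2004), 1--27.

\bibitem[Tem17]{Tem17} M.~Temkin, \emph{Altered local uniformization of Berkovich
spaces}, Israel J. Math. \textbf{221} (2017), 585--603.

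\end{thebibliography}

\end{document}
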